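\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\mathbb{R}^N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bU}{\boldsymbol{U}}
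\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}

\title{Segregated and pinwheel solutions to Schrödinger systems without decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a competitive Schrödinger system with coupling exponent $1<p<2$ has infinitely many nonnegative solutions all of whose components are nonradial. This holds for any number of equations, any negative coupling constants, and any positive radial potentials with positive limits at infinity, constant ones included. It covers every subcritical exponent in dimensions $N\geq4$.

When the equations are identical and $N\geq 4$, we obtain infinitely many pinwheel solutions of each order, however weak the competition is.
\end{abstract}

\section{Introduction}

Our subject is the competitive Schrödinger system
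\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+V_i(x)u_i=u_i^{2p-1}+\sum\limits_{j\neq i}\beta_{ij}\,u_j^p\,u_i^{p-1},\\
u_i\in H^1(\rn),\quad u_i\geq0,\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
where $\ell\geq2$, $N\geq2$, $p>1$, $(N-2)p<N$, $\beta_{ij}=\beta_{ji}<0$, and the potentials $V_i$ are continuous. A solution is \emph{fully nontrivial} if none of its components is identically zero. With positive couplings and constant potentials, positive solutions are radial \cite{bs}. Competition is expected to produce many nonradial solutions whose components occupy different regions. The question is for which potentials and couplings it does so.

In the cubic case, $p=2$ and $N=2,3$, infinitely many such solutions were found by Peng and Wang \cite{pw}, Pistoia and Vaira \cite{pv}, and Li, Wei and Wu \cite{lww}, for radial potentials that approach their limits like a power of $|x|$. See \cite{hlww} for potentials without symmetry. These constructions go back to Wei and Yan \cite{wy}: many bumps are placed on a large circle, and the force exerted by the potential balances their interaction. Constant potentials exert no force, and the results in \cite{lw,ww,dww,efpv} concern particular ranges of the coupling constants.

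If $N\geq4$, subcriticality forces $p<2$, and the coupling terms are not Lipschitz continuous. For two equations, and under additional hypotheses on the potentials, Gao and Guo \cite{gg} obtained infinitely many solutions of unspecified sign, and Guo and Zhang \cite{gz} obtained infinitely many nonnegative ones. For $V_i=V$ radial and $\beta_{ij}=\beta$, Clapp and Pistoia \cite{cp} found a \emph{pinwheel solution} of order $n$, which satisfies
\begin{equation}\label{eq:pinwheel}
u_1(\e^{2\pi\ii/n}z,y)=u_1(z,y),\qquad u_{j+1}(z,y)=u_1(\e^{2\pi\ii j/\ell n}z,y)
\end{equation}
for $j=1,\ldots,\ell-1$ and $(z,y)\in\cc\times\R^{N-2}$. They require $V$ to approach its limit from below, slowly enough in terms of $\ell n$. Clapp, Saldaña, Soares and Vicente-Benítez \cite{cssv} used other isometries to treat potentials that exceed their limit by at most an exponentially small amount. In both papers the symmetries force the solutions to be nonradial only when $\beta\leq-\frac1{\ell-1}$.

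We show that, for $p<2$, no condition on the couplings or on the way the limits are approached is needed. We assume only that, for each $i$,
\begin{itemize}
\item[$(V_1)$] $V_i$ depends only on $|x|$;
\item[$(V_2)$] $V_i>0$ and $\lim_{|x|\to\infty}V_i(x)=\kappa_i^2$ for some $\kappa_i\in(0,\infty)$.
\end{itemize}
Let $D_m$ be the group generated by the maps $z\mapsto\e^{2\pi\ii/m}z$ and $z\mapsto\bar z$ of $\cc$. We call a function \emph{nonradial} if it is not radially symmetric about any point.

\begin{theorem}\label{thm:main}
Let $p<2$, which is automatic if $N\geq4$, and assume $(V_1)$ and $(V_2)$. Then, for every sufficiently large $m\in\N$, the system \eqref{eq:system} has a fully nontrivial solution whose components are nonradial, are invariant under $D_m\times O(N-2)$, and satisfy
$$cm\leq\|u_i\|_{H^1}^2\leq Cm$$
with $c,C>0$ independent of $m$. In particular, \eqref{eq:system} has infinitely many fully nontrivial solutions, no two of which are related by an isometry.
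\end{theorem}

As far as we know, this is new even for two equations with $V_1=V_2=1$ and $-1<\beta_{12}<0$. For identical equations, the components can be chosen to be rotations of one another.

\begin{theorem}\label{thm:pinwheel}
Let $N\geq4$, $\beta_{ij}=\beta$ and $V_i=V$, where $V$ satisfies $(V_1)$ and $(V_2)$. Then, for every $\beta<0$ and every $n\in\N$, the system \eqref{eq:system} has a sequence of solutions satisfying \eqref{eq:pinwheel}, with nonradial components and $\|u_1\|_{H^1}\to\infty$.
\end{theorem}

For $p<2$ the strong maximum principle does not apply, and a component may have a dead core; see \cite{gz,tvy}. The next statement, a form of this phenomenon with a threshold that does not depend on the solution, shows that $u_i\geq0$ cannot be improved to $u_i>0$ in our theorems. For the same reason, positivity in \cite{cp} has to be understood as nonnegativity when $|\beta|$ is large.

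\begin{proposition}\label{prop:zeros}
Let $p<2$ and assume $(V_2)$. There exists $\beta_0>0$, depending only on $N$ and $p$, such that, if $\beta_{ij}\leq-\beta_0$ for all $i\neq j$, then no solution to \eqref{eq:system} has all of its components strictly positive.
\end{proposition}

The solutions in our theorems are in equilibrium without help from the potentials. Let $\kappa$ be the smallest $\kappa_i$. Two bumps of the corresponding component at distance $r$ lower the energy by about $\e^{-\kappa r}$. One such bump and a bump of another component raise it by about $\e^{-\gamma r}$, where $\kappa<\gamma<2\kappa$ because $1<p<2$. So a ring of bumps of one component tends to contract, and a ring in which two components alternate tends to expand. We put $M$ rings of the first kind just inside one ring of the second kind. If $\lambda$ is the period along the rings, the interaction energy per period is roughly
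$$\e^{-\gamma\lambda/2}-M\e^{-\kappa\lambda}.$$
For large $M$ this function has a strict maximum at a large value of $\lambda$, which does not depend on the number $m$ of periods. Letting $m\to\infty$ sends the rings to infinity, where the potentials are too close to their limits to destroy the maximum. For Theorem \ref{thm:pinwheel} the rings are replaced by concentric Clifford tori.

To justify this picture we estimate the reduced energy from both sides, up to constant factors and uniformly in the number of bumps (Theorem \ref{thm:energy}). No asymptotic expansion is required, and the lack of smoothness is handled by convexity. Balancing attraction against repulsion is an idea found in \cite{lw,mpw,efpv}. Minimizing over functions with prescribed bumps and then maximizing over their positions is a scheme used, for instance, in \cite{cps}.

We do not claim that our solutions have least energy, and Theorem \ref{thm:pinwheel} does not give the additional $O(N-2)$-invariance in $y$ obtained in \cite{cp}. Exponents $p\geq2$ and potentials with no symmetry are not covered.

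Section \ref{sec:setting} introduces the symmetries and the energy functional. Section \ref{sec:reduced} contains the reduction to finite dimensions and the energy estimates. The two theorems are proved in Section \ref{sec:existence}, and Proposition \ref{prop:zeros} in Section \ref{sec:zeros}.

\section{The equivariant variational setting}\label{sec:setting}

From now on $1<p<2$, $q:=2p$, and the equations are ordered so that $\kappa:=\kappa_1\leq\kappa_i$ for all $i$. As in \cite[Section 2]{cp}, we consider a closed subgroup $G$ of $O(N)$ that acts continuously on $\{1,\ldots,\ell\}$, with $V_{gi}=V_i$ and $\beta_{gi,gj}=\beta_{ij}$, and the space
$$\cH^G:=\{\bu\in(H^1(\rn))^\ell:u_{gi}(gx)=u_i(x)\text{ for all }g\in G\text{ and all }i\}.$$
A \emph{pattern of mesh} $h\in(0,1)$ consists of two distinct $G$-orbits $X,Y$ in the unit sphere, with the same finite cardinality $\nu$, and a $G$-equivariant map $X\cup Y\to\{1,\ldots,\ell\}$, called the \emph{labelling}, with the following properties.
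\begin{itemize}
\item[$(P_1)$] For $e\in X\cup Y$, the subspace fixed by the isotropy group of $e$ is $\R e$.
\item[$(P_2)$] Distinct points of $X\cup Y$ are at distance at least $h/2$. They are at distance at least $h$ if they lie in the same orbit or have the same label.
\item[$(P_3)$] There are two points of $X$ with the same label at distance $h$. There are a point of $X$ and a point of $Y$ with different labels at distance at most $(1+h)h/2$.
\end{itemize}
We use two families of patterns. In both, $m$ is large and $h\to0$ as $m\to\infty$.

\begin{example}\label{ex:polygon}
Let $G:=D_m\times O(N-2)$ act trivially on the indices, and set
$$X:=\{(\e^{2k\pi\ii/m},0):k\in\Z\},\qquad Y:=\{(\e^{(2k+1)\pi\ii/m},0):k\in\Z\}.$$
Give the label $1$ to all points of $X$, and one label $j\neq1$ to all points of $Y$. Each point lies on a mirror of $D_m$, so $(P_1)$ holds. Properties $(P_2)$ and $(P_3)$ hold with $h=2\sin\frac\pi m$. Here $\nu=m$.
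\end{example}

\begin{example}\label{ex:torus}
Assume the hypotheses of Theorem \ref{thm:pinwheel}, let $\ell$ divide $m$, and read the indices modulo $\ell$. Parametrize the Clifford torus in $\cc^2\times\R^{N-4}$ by
$$e(s_1,s_2):=\tfrac1{\sqrt2}\big(\e^{\pi\ii(s_1+s_2)/m},\e^{\pi\ii(s_1-s_2)/m},0\big).$$
The periods are generated by $(m,m)$ and $(m,-m)$. Translations of $(s_1,s_2)$ are induced by rotations of the two factors of $\cc^2$. The reflections $s_2\mapsto-s_2$ and $s_1\mapsto-s_1$ are induced by $(z_1,z_2)\mapsto(z_2,z_1)$ and $(z_1,z_2)\mapsto(\bar z_2,\bar z_1)$. Let $G$ be the product of $O(N-4)$ with the finite subgroup of $O(4)$ that induces the maps
$$(s_1,s_2)\mapsto(\epsilon_1s_1+k_1,\ \epsilon_2s_2+k_2),\qquad\epsilon_1,\epsilon_2\in\{\pm1\},\quad k_1,k_2\in\Z.$$
It acts on the indices by $i\mapsto\epsilon_2i+k_2$, which is well defined because $\ell$ divides $m$. Set
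\begin{align*}
X&:=\{e(s_1,s_2):s_1,s_2\in\Z\},&&\text{with label }s_2,\\
Y&:=\{e(s_1,s_2):s_1+\tfrac{\ell+1}2\in\Z,\ s_2+\tfrac\ell2\in\Z\},&&\text{with label }s_2+\tfrac\ell2.
\end{align*}
These are orbits with $\nu=2m^2$ points, and the labelling is equivariant.

Each point of $X\cup Y$ is fixed by two elements of $G$ that are conjugate, by one rotation, to the two reflections above. The common fixed space of those reflections in $\cc^2$ is the line $\{z_1=z_2\in\R\}$, so $(P_1)$ holds.

In the parameter torus, two points of the same orbit are at distance $1$ or at least $\sqrt2$. Points of different orbits are at distance $\frac12$ or at least $\frac{\sqrt5}2$. The distances $1$ and $\frac12$ correspond to the Euclidean distances $h:=2\sin\frac\pi{2m}$ and $2\sin\frac\pi{4m}$, and the others to Euclidean distances larger than $h$. Finally, $e(0,0)$ and $e(1,0)$ have the same label, whereas the labels of two points at distance $\frac12$ differ by $\frac\ell2$ if $\ell$ is even and by $\frac{\ell\pm1}2$ if $\ell$ is odd. This gives $(P_2)$ and $(P_3)$.
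\end{example}

Let $\omega_i$ be the positive radial solution in $H^1(\rn)$ to $-\Delta\omega+\kappa_i^2\omega=\omega^{q-1}$. We use the following known facts \cite{gnn,k,cgnt}. The function $\omega_i$ is strictly decreasing in $|x|$ and
\begin{equation}\label{eq:decay}
\omega_i(x)\asymp(1+|x|)^{-\frac{N-1}2}\e^{-\kappa_i|x|},\qquad|\nabla\omega_i|\leq C\omega_i,
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. Moreover,
\begin{equation}\label{eq:coercive}
\irn\big(|\nabla v|^2+\kappa_i^2v^2-(q-1)\omega_i^{q-2}v^2\big)\geq c\|v\|_{H^1}^2
\end{equation}
whenever $v$ is $L^2$-orthogonal to $\omega_i^{q-1}$ and to its first derivatives. This property is stable under small $H^1$-perturbations of $\omega_i^{q-1}$. So we may fix a radially nonincreasing truncation $Z_i\in C_c^\infty(B_{R_0})$ of $\omega_i^{q-1}$, depending only on $\kappa_i$, such that \eqref{eq:coercive} holds whenever $\int Z_iv=0$ and $\int v\nabla Z_i=0$.

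From \eqref{eq:decay} we get, for each $\mu>1$,
\begin{equation}\label{eq:convolution}
\irn\omega_i^\mu(x)\,\omega_i(x-\xi)\,dx\asymp\omega_i(\xi).
\end{equation}
Also, if the points of $S\subset\rn$ have mutual distances at least $1$, then counting them in balls gives, for $\mu>0$, $\eps\in(0,1)$ and $R\geq0$,
\begin{equation}\label{eq:sum}
\sum_{b\in S,\ |x-b|\geq R}\e^{-\mu|x-b|}\leq C_{\mu,\eps}\,\e^{-(1-\eps)\mu R}.
\end{equation}

We shall fix five constants, in this order: $\delta$ small, $\rho\geq R_0$ large, $\eta$ small, $\tau$ small and $d$ large. They depend only on the data of \eqref{eq:system}.

A \emph{layer} is one of the orbits $X,Y$ together with an equivariant labelling. Let $\cL$ be a finite family of layers. A \emph{configuration} $\zeta=(t_\alpha,r_\alpha)_{\alpha\in\cL}$ assigns an amplitude $t_\alpha$ and a radius $r_\alpha>0$ to each layer. Its \emph{centers} are the points $a=r_\alpha e$ with $e$ in the layer $\alpha$. Such a center has the label $i(a)$ of $e$ and the amplitude $t_a:=t_\alpha$. We call $\zeta$ \emph{admissible} if
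$$|t_\alpha-1|\leq\tau,\qquad hr_\alpha\geq d,\qquad|a-b|\geq d$$
for all layers $\alpha$ and all centers $a,b$ coming from distinct pairs $(\alpha,e)$. We write $\omega_a:=\omega_{i(a)}(\cdot-a)$ and $Z_a:=Z_{i(a)}(\cdot-a)$, and define $\bU=\bU_\zeta\in\cH^G$ by
$$U_i:=\sum_{i(a)=i}t_a\omega_a.$$
By \eqref{eq:decay} and \eqref{eq:sum}, $U_i\leq C$ and $|\nabla U_i|\leq CU_i$.

The letters $c,C$ denote positive constants that are independent of $h$, of the number of layers and of the admissible configuration. The symbol $o(1)$ denotes a quantity that tends to zero as $h\to0$, uniformly in the configuration, when the number of layers is fixed.

We measure functions per point of an orbit, using the norm
$$\|\bu\|^2:=\frac1\nu\sum_{i=1}^\ell\|u_i\|_{H^1}^2.$$
This norm gives local control only where the orbits are large, so we truncate the nonlinearity elsewhere. For $e\in X\cup Y$ let $T_e(s)$ be the open $s$-neighborhood of the ray $\{re:hr\geq d\}$, and let $\Lambda$ be the union of the tubes $T_e(\rho)$. We take $\rho$ so large that $U_i\leq\delta$ outside $\Lambda$. By $(P_2)$ and the identity
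\begin{equation}\label{eq:distance}
|re-r'e'|^2=(r-r')^2+rr'|e-e'|^2,
\end{equation}
the tubes $T_e(\rho+2)$ are pairwise disjoint if $d$ is large. Therefore
\begin{equation}\label{eq:tube}
\|\bw\|_{H^1(T_e(\rho+2))}\leq\|\bw\|\qquad\text{for all }\bw\in\cH^G.
\end{equation}
Cover $\Lambda$ by unit balls centered in $\Lambda$ with bounded overlap. The Hölder and Sobolev inequalities on each ball give
\begin{equation}\label{eq:sobolev}
\frac1\nu\int_\Lambda|\bw|^{q-2}|\bpsi|^2\leq C\|\bw\|^{q-2}\|\bpsi\|^2\qquad\text{for all }\bw,\bpsi\in\cH^G,
\end{equation}
with $C$ independent of $\rho$ and $d$.

Let $\vartheta$ be a smooth odd function with $0\leq\vartheta'\leq1$, which is the identity on $[-1,1]$ and is constant on $[2,\infty)$. Set $\tilde u_i:=u_i$ in $\Lambda$ and $\tilde u_i:=\delta\vartheta(u_i/\delta)$ outside $\Lambda$, and define
\begin{align*}
\cJ_0(\bu)&:=\frac1\nu\sum_{i}\irn\Big(\frac12|\nabla u_i|^2+\frac12V_iu_i^2-\frac1q(\tilde u_i^+)^q\Big),\\
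\cQ(\bu)&:=\frac1{\nu p}\sum_{i<j}|\beta_{ij}|\irn(\tilde u_i^+\tilde u_j^+)^p,\qquad\qquad\cJ:=\cJ_0+\cQ.
\end{align*}
The functional $\cJ$ is $G$-invariant and of class $C^1$. By \eqref{eq:sobolev} it is Lipschitz continuous on bounded subsets of $\cH^G$, uniformly in $h$.

\begin{lemma}\label{lem:truncation}
Let $\zeta$ be admissible. If $\bu$ is a critical point of $\cJ$ on $\cH^G$ and $\|\bu-\bU_\zeta\|\leq\eta$, then $\bu$ solves \eqref{eq:system}.
\end{lemma}

\begin{proof}
By symmetric criticality \cite[Theorem 1.28]{w}, $\bu$ is a critical point on $(H^1(\rn))^\ell$. Testing with the negative parts gives $u_i\geq0$. Since $\beta_{ij}<0$,
\begin{equation}\label{eq:sub}
-\Delta u_i+V_iu_i\leq\tilde u_i^{\,q-1}\leq u_i^{q-1}.
\end{equation}
For $x\in\partial\Lambda$, \eqref{eq:sum} and \eqref{eq:tube} yield $\|u_i\|_{H^1(B_2(x))}\leq C\e^{-c\rho}+\eta$. In particular, $u_i^{q-2}$ is bounded in $L^{q/(q-2)}(B_2(x))$, and $\frac q{q-2}>\frac N2$. The local boundedness of subsolutions \cite[Theorem 4.1]{hl} gives $u_i\leq C(\e^{-c\rho}+\eta)\leq\delta$ in $B_1(x)$. Hence the function that equals $(u_i-\delta)^+$ outside $\Lambda$ and $0$ in $\Lambda$ belongs to $H^1(\rn)$. Outside $\Lambda$ we have $\tilde u_i^{\,q-1}\leq(2\delta)^{q-2}u_i\leq\frac12V_iu_i$. Testing \eqref{eq:sub} with that function shows that $u_i\leq\delta$ outside $\Lambda$. So the truncation has no effect.
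\end{proof}

\section{The behavior of the reduced energy}\label{sec:reduced}

For an admissible $\zeta$ set
$$E_\zeta:=\Big\{\bphi\in\cH^G:\irn Z_a\phi_{i(a)}=0\text{ and }\irn\phi_{i(a)}\nabla Z_a=0\text{ for every center }a\Big\}.$$
The functions $Z_a,\partial_1Z_a,\ldots,\partial_NZ_a$ are orthogonal in $L^2$, and those of different centers have disjoint supports. So the $L^2$-orthogonal projection $\Pi_\zeta:\cH^G\to E_\zeta$ depends smoothly on $\zeta$ and satisfies $\|\Pi_\zeta\bpsi\|\leq C\|\bpsi\|$. It changes $\psi_i$ only in the balls $B_{R_0}(a)$ with $i(a)=i$.

\begin{lemma}\label{lem:convex}
There exists $c_0>0$ such that, if $\zeta$ is admissible and $\bphi,\bphi+\bpsi\in E_\zeta$ have norm at most $\eta$, then
$$\cJ(\bU+\bphi+\bpsi)\geq\cJ(\bU+\bphi)+\cJ'(\bU+\bphi)\bpsi+c_0\|\bpsi\|^2.$$
The same is true for $\cJ_0$.
\end{lemma}

\begin{proof}
Let $P(s):=\frac1q\sum_i(s_i^+)^q+\frac1p\sum_{i<j}\beta_{ij}(s_i^+s_j^+)^p$. Fix $x$, and for $\theta\in[0,1]$ put $\bw:=\bphi+\theta\bpsi$, $\bu:=\bU+\bw$ and $f(\theta):=P(\tilde\bu(x))$. Then $f'$ is absolutely continuous. The only unbounded second derivatives of $P$ are the pure ones of the coupling terms, and these are nonpositive because $\beta_{ij}<0$. Discarding them, we get $f''\leq C\delta^{q-2}|\bpsi|^2$ if $x\notin\Lambda$, and
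$$f''\leq(q-1)\sum_i(u_i^+)^{q-2}\psi_i^2+C\sum_{i<j}(u_i^+u_j^+)^{p-1}|\bpsi|^2\qquad\text{if }x\in\Lambda.$$
Now $\bU$ is bounded and $U_iU_j\leq C\e^{-cd}$ for $i\neq j$. So, for every $\eps>0$ and almost every $x$,
$$f''\leq(q-1)\sum_iU_i^{q-2}\psi_i^2+\big(\eps+C\delta^{q-2}+C\e^{-cd}+C_\eps1_\Lambda|\bw|^{q-2}\big)|\bpsi|^2.$$
Note that $\|\bw\|\leq\eta$. The claim follows from Taylor's formula, Lemma \ref{lem:A} and \eqref{eq:sobolev}, if $\eps$ and $\delta$ are small, then $\eta$ is small, and $d$ is large. The same argument applies with $\beta_{ij}=0$.
\end{proof}

By this lemma, the \emph{reduced energy}
$$F(\zeta):=\min\{\cJ(\bU_\zeta+\bphi):\bphi\in E_\zeta,\ \|\bphi\|\leq\eta\}$$
is attained at a unique point $\bphi_\zeta$.

\begin{proposition}\label{prop:critical}
Let $\zeta$ be an interior point of the set of admissible configurations, with $\|\bphi_\zeta\|<\eta$. Then $F$ is continuous at $\zeta$. If $\zeta$ is a local maximum of $F$, then $\bu:=\bU_\zeta+\bphi_\zeta$ solves \eqref{eq:system}.
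\end{proposition}

\begin{proof}
The function $g(\zeta',\bpsi):=\cJ(\bU_{\zeta'}+\Pi_{\zeta'}\bpsi)$ is of class $C^1$, and $\cJ'(\bu)$ vanishes on $E_\zeta$. As $\zeta'\to\zeta$, Lemma \ref{lem:convex} and the minimality of $\bphi_{\zeta'}$ give
$$c_0\|\bphi_{\zeta'}-\Pi_{\zeta'}\bphi_\zeta\|\leq\|\cJ'(\bU_{\zeta'}+\Pi_{\zeta'}\bphi_\zeta)\circ\Pi_{\zeta'}\|\to0.$$
So $\bphi_{\zeta'}\to\bphi_\zeta$, and $F$ is continuous at $\zeta$. If $\zeta$ is a local maximum, then for all $\zeta'$ near $\zeta$
$$0\geq F(\zeta')-F(\zeta)\geq g(\zeta',\bphi_{\zeta'})-g(\zeta,\bphi_{\zeta'}),$$
which implies $\partial_\zeta g(\zeta,\bphi_\zeta)=0$. Thus $\cJ'(\bu)$ also vanishes on the $2|\cL|$ vectors $\partial\bU_\zeta+(\partial\Pi_\zeta)\bphi_\zeta$, where $\partial$ is the derivative with respect to some $t_\alpha$ or $r_\alpha$. By Lemma \ref{lem:truncation}, it suffices to show that these vectors span a complement of $E_\zeta$.

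Choose one center $a=r_\alpha e$ in each layer. For $\bpsi\in\cH^G$, the vector $\int\psi_{i(a)}\nabla Z_a$ is fixed by the isotropy group of $e$, so it is parallel to $e$ by $(P_1)$. Hence $E_\zeta$ is the common kernel of the $2|\cL|$ functionals
$$\bpsi\mapsto\irn Z_a\psi_{i(a)},\qquad\bpsi\mapsto\irn(\partial_eZ_a)\psi_{i(a)}.$$
Let $f$ be one of them. Differentiating $f\circ\Pi_\zeta=0$ gives $f((\partial\Pi_\zeta)\bphi_\zeta)=-(\partial f)(\bphi_\zeta)$. This is zero unless $\partial=\partial_{r_\alpha}$, and then it is $O(\eta)$ by \eqref{eq:tube}. Using \eqref{eq:sum}, we see that the matrix of values of the functionals on our vectors is the sum of two matrices. One is diagonal, with entries $\int Z_i\omega_i>0$ and $-\int\partial_1Z_i\,\partial_1\omega_i<0$. The other has absolute row sums $O(\e^{-cd}+\eta)$. So the matrix is invertible.
\end{proof}

We write $a\sim b$ if $a,b$ are distinct centers with the same label. Set
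\begin{align*}
A(\zeta)&:=\sum_{\alpha\in\cL}(t_\alpha-1)^2+\frac1\nu\sum_{a\sim b}\omega_{i(a)}(a-b),\\
B(\zeta)&:=\frac1\nu\sum_{i<j}\irn\mathfrak m(U_i,U_j),\qquad\text{where }\mathfrak m(s,s'):=\min\{s^2,s'^2,(ss')^p\},
\end{align*}
and $\mathfrak c_\cL:=\frac1\nu\sum_a(\frac12-\frac1q)\int\omega_a^q$. Sums over pairs of centers run over ordered pairs. The number $\mathfrak c_\cL$ does not depend on $\zeta$.

\begin{lemma}\label{lem:uncoupled}
If $\zeta$ is admissible, then
$$-CA-o(1)\leq\cJ_0(\bU)-\mathfrak c_\cL\leq-cA+o(1)\qquad\text{and}\qquad\|\cJ_0'(\bU)\|^2\leq CA+o(1).$$
\end{lemma}

\begin{proof}
The truncation does not affect $\bU$. Every center satisfies $|a|\geq1/h$, so $(V_2)$ gives $\frac1\nu\int|V_i-\kappa_i^2|U_i^2=o(1)$. We may therefore replace $V_i$ by $\kappa_i^2$.

Fix $i$. The sums below run over the centers with label $i$, and $w_a:=t_a\omega_a$. We have
\begin{equation}\label{eq:quadratic}
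\irn(|\nabla U_i|^2+\kappa_i^2U_i^2)=\sum_at_a^2\irn\omega_a^q+\sum_{a\neq b}t_at_b\irn\omega_a^{q-1}\omega_b.
\end{equation}
By convexity, $U_i^{q-1}\geq w_a^{q-1}+(q-1)w_a^{q-2}(U_i-w_a)$. Multiplying by $w_a$ and summing gives the following inequality, also used in \cite{cc}:
\begin{equation}\label{eq:below}
U_i^q-\sum_aw_a^q\geq(q-1)\sum_{a\neq b}w_a^{q-1}w_b.
\end{equation}
Let $w:=\max_aw_a$. For each $\sigma\in(0,1)$ we have $U_i\leq w^\sigma\sum_aw_a^{1-\sigma}\leq Cw^\sigma$. Since $q-1$ and $2q-3$ are larger than $p$, it follows that
\begin{align}
U_i^q-\sum_aw_a^q&\leq qU_i^{q-1}(U_i-w)\leq C\sum_{a\neq b}\omega_a^p\omega_b,\label{eq:above}\\
\Big(U_i^{q-1}-\sum_aw_a^{q-1}\Big)^2&\leq CU_i^{2q-3}(U_i-w)\leq C\sum_{a\neq b}\omega_a^p\omega_b.\label{eq:residual}
\end{align}
The function $\frac{t^2}2-\frac{t^q}q$ has a nondegenerate maximum at $t=1$, and $\frac{q-1}q>\frac12$. So, for small $\tau$, the bounds for $\cJ_0(\bU)$ follow from \eqref{eq:quadratic}, \eqref{eq:below}, \eqref{eq:above} and \eqref{eq:convolution}. Finally,
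$$-\Delta U_i+\kappa_i^2U_i-U_i^{q-1}=\sum_a(t_a-t_a^{q-1})\omega_a^{q-1}-\Big(U_i^{q-1}-\sum_aw_a^{q-1}\Big).$$
The square of the first sum is at most $C\sum_a(t_a-1)^2\omega_a^{q-1}$. Together with \eqref{eq:residual} and \eqref{eq:convolution}, this gives the bound for $\cJ_0'(\bU)$.
\end{proof}

\begin{theorem}\label{thm:energy}
There exists $B_0>0$, independent of $h$ and $\cL$, such that every admissible $\zeta$ with $B(\zeta)\leq B_0$ satisfies
$$cB-CA-o(1)\leq F(\zeta)-\mathfrak c_\cL\leq CB-cA+o(1)$$
and $\|\bphi_\zeta\|^2\leq C(A+B)+o(1)$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We remove each component from the region where the others dominate it. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Set $\psi_i:=0$ if $U_i\equiv0$, and otherwise
$$\psi_i:=-\chi\Big(U_i^{p-2}\sum_{j\neq i}U_j^p\Big)U_i.$$
Then $\bpsi\in\cH^G$. Since $|\nabla U_j|\leq CU_j$ for all $j$, we have $|\psi_i|+|\nabla\psi_i|\leq CU_i$. At each point of the support of $\psi_i$ there is $j\neq i$ with $U_i^{2-p}\leq2\ell U_j^p$. There, $U_i^2\leq C(U_iU_j)^p$ and $U_i\leq CU_j^{p/(2-p)}\leq CU_j$, so $U_i^2\leq C\mathfrak m(U_i,U_j)$. Hence $\|\bpsi\|^2\leq CB$.

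At a point where $U_i+\psi_i$ and $U_j+\psi_j$ are both nonzero, with $i\neq j$, we have $U_j^p\leq U_i^{2-p}$ and $U_i^p\leq U_j^{2-p}$. So $(U_iU_j)^p=\mathfrak m(U_i,U_j)$ there, and $\cQ(\bU+\bpsi)\leq CB$.

Let $\bphi:=\Pi_\zeta\bpsi$. Then $\|\bphi\|^2\leq CB\leq\eta^2$ if $B_0$ is small. As $d$ is large, all components of $\bU+\bpsi$ other than the $i(a)$-th vanish in $B_{R_0}(a)$. Therefore $\cQ(\bU+\bphi)=\cQ(\bU+\bpsi)$. Taylor's formula for $\cJ_0$ and \eqref{eq:sobolev} now give
$$F(\zeta)\leq\cJ(\bU+\bphi)\leq\cJ_0(\bU)+C\|\cJ_0'(\bU)\|B^{1/2}+CB.$$
The upper bound follows from Lemma \ref{lem:uncoupled} and Young's inequality.

\emph{Lower bound.} Let $\bphi:=\bphi_\zeta$, $\bu:=\bU+\bphi$ and $i\neq j$. At each point, either $|\phi_i|\geq\frac12U_i$, or $|\phi_j|\geq\frac12U_j$, or both $\tilde u_i\geq\frac12U_i$ and $\tilde u_j\geq\frac12U_j$. In all three cases
$$|\bphi|^2+(\tilde u_i^+\tilde u_j^+)^p\geq4^{-p}\mathfrak m(U_i,U_j).$$
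So $\frac{c_0}4\|\bphi\|^2+\cQ(\bu)\geq cB$. By Lemma \ref{lem:convex} for $\cJ_0$,
$$F(\zeta)\geq\cJ_0(\bU)-C\|\cJ_0'(\bU)\|^2+\tfrac{c_0}2\|\bphi\|^2+\cQ(\bu).$$
With Lemma \ref{lem:uncoupled} we obtain $F(\zeta)\geq\mathfrak c_\cL-CA+cB+\frac{c_0}4\|\bphi\|^2-o(1)$. This proves the lower bound. Comparing with the upper bound gives the estimate for $\|\bphi\|$.
\end{proof}

The size of $B$ is governed by the exponents
$$\gamma_{ij}:=\min_{0\leq s\leq1}\max\big\{2\kappa_is,\ 2\kappa_j(1-s),\ p\kappa_is+p\kappa_j(1-s)\big\}.$$
If $\kappa_i\leq\kappa_j$, then
\begin{equation}\label{eq:gamma}
\kappa_i<p\kappa_i\leq\gamma_{ij}<2\kappa_i.
\end{equation}
The last inequality follows by taking $s$ slightly smaller than $1$, because $p<2$. We abbreviate $\gamma_{ab}:=\gamma_{i(a)i(b)}$.

\begin{lemma}\label{lem:repulsion}
Let $\eps\in(0,1)$ and let $\zeta$ be admissible. Then $B\geq c\,\e^{-(1+\eps)\gamma_{ab}|a-b|}$ for any two centers $a,b$ with different labels, and
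$$B\leq C\widehat B,\qquad\text{where }\ \widehat B(\zeta):=\frac1\nu\sum_{i(a)\neq i(b)}\e^{-(1-\eps)\gamma_{ab}|a-b|}.$$
Here $c$ and $C$ may depend on $\eps$.
\end{lemma}

\begin{proof}
Let $s$ attain the minimum that defines $\gamma_{ab}$, and set $x_0:=a+s(b-a)$. By \eqref{eq:decay}, the $G$-invariant function $\sum_{i<j}\mathfrak m(U_i,U_j)$ is at least $c\,\e^{-(1+\eps/2)\gamma_{ab}|a-b|}$ in $B_1(x_0)$. Choose one image $gB_1(x_0)$ for each of the $\nu$ points $ga$. Since these points have mutual distances at least $1$, no point lies in more than $C(1+|a-b|)^N$ of the images. This gives the lower bound.

Given $x$, let $a$ and $b$ be centers with labels $i$ and $j$ that are nearest to $x$. By \eqref{eq:sum}, $U_i(x)\leq C\e^{-(1-\eps/2)\kappa_i|x-a|}$, and likewise for $U_j$. Therefore,
$$\mathfrak m(U_i,U_j)(x)\leq C\e^{-(1-\frac\eps2)\gamma_{ij}(|x-a|+|x-b|)}\leq C\e^{-(1-\eps)\gamma_{ij}|a-b|}\,\e^{-\frac\eps2\gamma_{ij}|x-a|}.$$
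Summing over all pairs and integrating gives the upper bound.
\end{proof}

\section{Existence of infinitely many solutions}\label{sec:existence}

Consider a pattern from Example \ref{ex:polygon} or \ref{ex:torus}. In both cases the labels of $X$ have decay rate $\kappa$. Moreover, $\gamma_{ij}$ takes a single value $\gamma$ on pairs of different labels that occur in the pattern, and $\kappa<\gamma<2\kappa$ by \eqref{eq:gamma}. Given $L>0$, set
$$\mu:=\kappa-\tfrac\gamma2>0,\qquad M:=\lceil\e^{0.99\mu L}\rceil.$$
The \emph{stack of size $L$} is the family $\cL=\{0,1,\ldots,M\}$ in which the layer $0$ is $Y$ and the other layers are copies of $X$. Let $\cD$ be the set of its configurations with distinct centers such that
$$r_1<\cdots<r_M\leq\frac{2L}h,\qquad|r_0-r_M|\leq\frac L8,\qquad A(\zeta)\leq\e^{-3\kappa L/8}.$$
We fix $\eps>0$, depending only on $\kappa$ and $\gamma$, so small that the finitely many strict inequalities between exponents used below, which hold for $\eps=0$, remain valid.

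\begin{proposition}\label{prop:stack}
If $L$ is large, and $h$ is small in terms of $L$, the following statements hold.
\begin{itemize}
\item[$(a)$] $\cD$ is a compact subset of the interior of the set of admissible configurations. On $\cD$, every center satisfies $\frac L4\leq h|a|\leq2L+1$, and $A+\widehat B\leq C\e^{-cL}$.
\item[$(b)$] $\sup_\cD F\geq\sup_{\partial\cD}F+\e^{-\gamma L}$.
\end{itemize}
\end{proposition}

\begin{proof}
$(a):$ By equivariance, a sum $\frac1\nu\sum_{a,b}$ can be computed by letting $a$ run over one center in each layer and dropping the factor $\frac1\nu$. In particular, $A\geq\omega_{i(a)}(a-b)$ whenever $a\sim b$. For $\zeta\in\cD$ and large $L$, it follows from \eqref{eq:decay} and $(P_3)$ that
\begin{equation}\label{eq:gaps}
r_{j+1}-r_j\geq\tfrac L3\quad\text{for }1\leq j<M,\qquad hr_1\geq\tfrac L3.
\end{equation}
This gives the bounds for $h|a|$. By \eqref{eq:distance}, all distances between centers are at least $\frac L8$. So $\cD$ is compact and its points are interior admissible configurations.

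Write $\lambda:=hr_M$, $s:=|r_0-r_M|$ and $R:=(s^2+\lambda^2/4)^{1/2}$. By $(P_3)$,
\begin{equation}\label{eq:Alower}
A\geq c\sum_{j=1}^M\e^{-(1+\eps)\kappa hr_j}\geq cM\e^{-(1+\eps)\kappa\lambda}.
\end{equation}
We claim that
\begin{equation}\label{eq:Bupper}
\widehat B\leq C\e^{-cL}A+C\e^{-(1-2\eps)\gamma R}.
\end{equation}

First let $a=r_je$ and $b=r_ke'$ with $j,k\geq1$ have different labels, so that $|e-e'|\geq h$. Either $|r_j-r_k|\geq hr_j$ or $r_k\geq(1-h)r_j$. In both cases \eqref{eq:distance} gives $|a-b|\geq hr_j-1$. By \eqref{eq:sum}, these pairs contribute at most $C\sum_{j=1}^M\e^{-(1-2\eps)\gamma hr_j}$ to $\widehat B$. Since $\gamma>\kappa$ and $hr_j\geq\frac L3$, \eqref{eq:Alower} shows that this is at most $C\e^{-cL}A$.

Next let $a\in r_0Y$. We check that $|a-b|\geq R-1$ for every other center $b$. If $b\in r_0Y$, then $|a-b|\geq\lambda-1$, and $\lambda\geq R$ because $s\leq\lambda/2$. If $b\in r_jX$, then $|r_j-r_0|\geq s$ by \eqref{eq:gaps}. In this case either $|r_j-r_0|\geq2L\geq R$, or both $hr_j$ and $hr_0$ are at least $\lambda-1$ and \eqref{eq:distance} gives $|a-b|^2\geq s^2+(\lambda-1)^2/4$. Now \eqref{eq:sum} bounds the contribution of the pairs that meet $r_0Y$ by the last term in \eqref{eq:Bupper}. This proves the claim. As $R\geq\frac L6$, statement $(a)$ follows.

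$(b):$ By $(a)$ and Lemma \ref{lem:repulsion}, Theorem \ref{thm:energy} applies on $\cD$. Let $\zeta^*$ be given by $t_j=1$ for all $j$, $r_0=\frac Lh$, and $r_j=\frac Lh-(M-j)L$ for $j\geq1$. For small $h$, $(P_2)$ shows that centers with the same label are at distance at least $L-1$. So
$$A(\zeta^*)\leq CM\e^{-(1-\eps)\kappa L}\leq C\e^{-(\frac\gamma2+0.01\mu-\eps\kappa)L}.$$
In particular, $\zeta^*\in\cD$. By $(P_3)$ and Lemma \ref{lem:repulsion}, $B(\zeta^*)\geq c\,\e^{-(1+\eps)\gamma L/2}$, which is much larger than $A(\zeta^*)$. Hence
\begin{equation}\label{eq:test}
F(\zeta^*)-\mathfrak c_\cL\geq c\,\e^{-(1+\eps)\gamma L/2}-o(1).
\end{equation}

On the other hand, \eqref{eq:Bupper} gives, for large $L$ and all $\zeta\in\cD$,
\begin{equation}\label{eq:Fupper}
F(\zeta)-\mathfrak c_\cL\leq-cA+C\e^{-(1-2\eps)\gamma R}+o(1).
\end{equation}
At a point of $\partial\cD$ we have $A=\e^{-3\kappa L/8}$, or $\lambda=2L$, or $s=\frac L8$. There are three cases.
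\smallskip

\underline{Case 1.} \ $\lambda\leq0.98L$. By \eqref{eq:Alower},
$$\e^{-(1-2\eps)\gamma R}\leq CM^{-1}\e^{(\mu+\eps\kappa+\eps\gamma)\lambda}A\leq C\e^{-cL}A.$$
So the right-hand side of \eqref{eq:Fupper} is at most $o(1)$.
\smallskip

\underline{Case 2.} \ $\lambda\geq0.98L$ and $A=\e^{-3\kappa L/8}$. Then $R\geq0.49L$, and $0.49\gamma>\frac38\kappa$. Again the right-hand side of \eqref{eq:Fupper} is at most $o(1)$.
\smallskip

\underline{Case 3.} \ $\lambda\geq0.98L$, and $\lambda=2L$ or $s=\frac L8$. Then $R\geq0.505L$.
\smallskip

In all cases $F-\mathfrak c_\cL\leq C\e^{-0.505(1-2\eps)\gamma L}+o(1)$ on $\partial\cD$. Comparing with \eqref{eq:test}, and choosing first $L$ large and then $h$ small, we obtain $(b)$.
\end{proof}

In Example \ref{ex:polygon} a stack involves only two components. To involve all of them we use several stacks, far from each other. Consider $k\leq\ell$ patterns with the same $G$, $X$ and $Y$, and stacks of sizes $L_\sigma:=16^{\sigma-1}L$, $\sigma=1,\ldots,k$, built on them. Let $\cD_1,\ldots,\cD_k$ be the corresponding sets. We regard $\zeta=(\zeta^1,\ldots,\zeta^k)\in\cD_1\times\cdots\times\cD_k$ as a configuration of the union of the stacks.

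By Proposition \ref{prop:stack}$(a)$, centers of different stacks are at distance at least $1/h$. So $\zeta$ is an interior admissible configuration, and $A(\zeta)+\widehat B(\zeta)\leq C\e^{-cL}+o(1)$. Theorem \ref{thm:energy} yields
\begin{equation}\label{eq:small}
\|\bphi_\zeta\|+\sum_{\sigma=1}^k\|\bphi_{\zeta^\sigma}\|\leq C\e^{-cL}+o(1).
\end{equation}
For large $L$ and small $h$, this is less than $\eta/2$.

\begin{lemma}\label{lem:splitting}
For $L$ large and fixed, $F(\zeta)=\sum_{\sigma=1}^kF(\zeta^\sigma)+o(1)$ on $\cD_1\times\cdots\times\cD_k$.
\end{lemma}

\begin{proof}
Write $\bU^\sigma:=\bU_{\zeta^\sigma}$ and $\bphi^\sigma:=\bphi_{\zeta^\sigma}$, and let $W:=\{\bphi_\zeta,\bphi^1,\ldots,\bphi^k\}$. For each $\sigma<k$, the region $\frac52L_\sigma<h|x|<\frac72L_\sigma$ contains a spherical shell of width $1$ on which $\frac1\nu\int(|\nabla\bw|^2+|\bw|^2)=O(h)$ for all $\bw\in W$. These shells cut $\rn$ into regions $\Omega_1,\ldots,\Omega_k$. The centers of $\zeta^\sigma$ lie in $\Omega_\sigma$, at distance at least $1/h$ from its boundary.

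Take radial functions $\chi_\sigma:\rn\to[0,1]$ with disjoint supports such that $\chi_\sigma=1$ on $\Omega_\sigma$ and $|\nabla\chi_\sigma|\leq3$. Then $\|\bU^\sigma-\chi_\sigma\bU^\sigma\|=o(1)$, and $\|\bw-\sum_\sigma\chi_\sigma\bw\|=o(1)$ for $\bw\in W$. The functional $\cJ$ is additive on functions with disjoint supports, and it is uniformly Lipschitz on bounded sets. Therefore,
\begin{equation}\label{eq:additive}
\cJ\Big(\bU_\zeta+\sum_\sigma\chi_\sigma\bw^\sigma\Big)=\sum_\sigma\cJ(\bU^\sigma+\chi_\sigma\bw^\sigma)+o(1)\qquad\text{if all }\bw^\sigma\in W.
\end{equation}
Since $\chi_\sigma\bphi_\zeta\in E_{\zeta^\sigma}$ has norm less than $\eta$, the choice $\bw^\sigma=\bphi_\zeta$ gives $F(\zeta)\geq\sum_\sigma F(\zeta^\sigma)-o(1)$.

Lemma \ref{lem:convex}, applied to the empty family of layers, shows that $\cJ\geq0$ on the ball of radius $\eta$. Hence
\begin{align*}
F(\zeta^\sigma)&=\cJ(\bU^\sigma+\chi_\sigma\bphi^\sigma)+\sum_{\sigma'\neq\sigma}\cJ(\chi_{\sigma'}\bphi^\sigma)+o(1)\geq\cJ(\bU^\sigma+\chi_\sigma\bphi^\sigma)-o(1).
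\end{align*}
Since $\sum_\sigma\chi_\sigma\bphi^\sigma\in E_\zeta$ has norm less than $\eta$, the choice $\bw^\sigma=\bphi^\sigma$ in \eqref{eq:additive} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the $k=\ell-1$ patterns of Example \ref{ex:polygon} in which $Y$ has the labels $2,\ldots,\ell$. Fix $L$ large, and then let $m$ be large. By \eqref{eq:small} and Proposition \ref{prop:critical}, $F$ is continuous on the compact set $\cD_1\times\cdots\times\cD_k$. Let $\zeta$ be a maximum point. If $\zeta^\sigma\in\partial\cD_\sigma$ for some $\sigma$, then Proposition \ref{prop:stack}$(b)$ and Lemma \ref{lem:splitting} show that $F$ can be increased by changing $\zeta^\sigma$. So $\zeta$ is an interior point, and $\bu:=\bU_\zeta+\bphi_\zeta$ solves \eqref{eq:system} by Proposition \ref{prop:critical}.

By \eqref{eq:tube} and \eqref{eq:small}, every center $a$ satisfies
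\begin{equation}\label{eq:profile}
\|u_{i(a)}-\omega_a\|_{L^2(B_{\rho+1}(a))}\leq C\e^{-cL}+o(1).
\end{equation}
Each index is the label of at least $m$ centers, so $\|u_i\|_{H^1}^2\geq cm$. The number of layers is fixed, so $\|\bu\|$ is bounded and $\|u_i\|_{H^1}^2=O(m)$.

Suppose that $u_i$ is radial about some point $x_0$. Choose a center $a$ with label $i$ and $|a-x_0|\geq\rho$, and a point $x$ with $|x-x_0|=|a-x_0|$ and $|x-a|=\rho$. Then $u_i$ has the same $L^2$-norm on $B_1(a)$ and on $B_1(x)$. Since $\omega_i$ is strictly decreasing, this contradicts \eqref{eq:profile} when $L$ and $m$ are large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinwheel}]
Use Example \ref{ex:torus} with $m=\ell nk_0$, where $k_0$ is large and $k_0\equiv-1\pmod\ell$. Every index occurs as a label in $X$. So the previous argument, with a single stack, gives a solution $\bu\in\cH^G$ with nonradial components and $\|u_i\|_{H^1}^2\geq cm^2$.

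The element of $G$ that induces the translation by $(k_0,k_0)$ is the rotation $g(z,y)=(\e^{2\pi\ii/\ell n}z,y)$ of $\cc\times\R^{N-2}$. It acts on the indices by $i\mapsto i-1$. Hence $u_{i+1}=u_i\circ g$ for all $i$ modulo $\ell$, which is \eqref{eq:pinwheel}. Letting $k_0\to\infty$ completes the proof.
\end{proof}

\section{The zeros of the solutions}\label{sec:zeros}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
Let $\bu\neq0$ be a solution. By elliptic regularity it is continuous and tends to zero at infinity. So $K:=\max_i\sup u_i$ is attained, say by $u_1$ at $x_0$. The functions $v_i(x):=K^{-1}u_i(x_0+K^{1-p}x)$ satisfy $0\leq v_i\leq1=v_1(0)$. Fix $j\neq1$ and put $v:=v_j$. As the potentials are positive,
$$\Delta v_1\geq-1\qquad\text{and}\qquad\Delta v\geq\beta_0v_1^pv^{p-1}-v.$$
We show that $v(0)=0$ if $\beta_0$ is large.

Let $0<r\leq1$ and $S(r):=\sup_{B_r}v$. Since $v_1+\frac{|x|^2}{2N}$ is subharmonic, the mean of $1-v_1$ over $B_r$ is at most $\frac{r^2}2$. So $|\{v_1<\frac12\}\cap B_r|\leq r^2|B_r|$. Testing the inequality for $v$ with a cut-off function gives
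$$\beta_0\int_{B_{r/2}}v_1^pv^{p-1}\leq Cr^{N-2}S(r).$$
We apply the local maximum estimate \cite[Theorem 4.1]{hl} to $\Delta v\geq-v$, and split the integral according to whether $v_1\geq\frac12$. This yields
$$S(r/4)\leq Cr^{-N}\int_{B_{r/2}}v\leq C_1S(r)\big(y(r)+r^2\big),\qquad y(r):=\frac{S(r)^{2-p}}{\beta_0r^2},$$
with $C_1$ depending only on $N$ and $p$.

Let $\theta:=16^{-1/(2-p)}$, choose $\bar r\leq1$ with $2C_1\bar r^2\leq\theta$, and set $\beta_0:=\bar r^{-4}$. Then $y(\bar r)\leq\bar r^2$. If $r\leq\bar r$ and $y(r)\leq\bar r^2$, then $S(r/4)\leq\theta S(r)$, and so $y(r/4)\leq y(r)$. By induction, $S(4^{-k}\bar r)\leq\theta^k$ for all $k\in\N$. Hence $v(0)=0$.
\end{proof}

\appendix

\section{A uniform coercivity estimate}

\begin{lemma}\label{lem:A}
There exists $c_1>0$ such that, for all sufficiently small $\tau$ and large $d$, every admissible $\zeta$, every $\bpsi\in E_\zeta$ and every $i$,
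$$Q(\psi_i):=\irn\big(|\nabla\psi_i|^2+V_i\psi_i^2-(q-1)U_i^{q-2}\psi_i^2\big)\geq c_1\|\psi_i\|_{H^1}^2.$$
\end{lemma}

\begin{proof}
Take smooth functions $\chi_0$ and $\chi_a$, one for each center $a$ with label $i$, whose squares add up to $1$ and whose gradients are $O(1/d)$, such that $\chi_a=1$ in $B_{d/8}(a)$ and $\chi_a=0$ outside $B_{d/4}(a)$. Summing over all of them, we have
$$Q(\psi_i)\geq\sum_\chi Q(\chi\psi_i)-\frac C{d^2}\irn\psi_i^2,\qquad\sum_\chi\|\chi\psi_i\|_{H^1}^2\geq\|\psi_i\|_{H^1}^2.$$
Since $|a|\geq d$, the function $|V_i-\kappa_i^2|+|U_i^{q-2}-\omega_a^{q-2}|$ is uniformly small in $B_{d/4}(a)$ when $\tau$ is small and $d$ is large. If $d\geq8R_0$, then $\chi_a\psi_i$ is orthogonal to $Z_a$ and $\nabla Z_a$. So \eqref{eq:coercive} gives $Q(\chi_a\psi_i)\geq c\|\chi_a\psi_i\|_{H^1}^2$. On the support of $\chi_0$ we have $U_i\leq C\e^{-cd}$, and $\inf V_i>0$, so the same inequality holds for $\chi_0\psi_i$. Adding these inequalities proves the lemma.
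\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} Busca, J.; Sirakov, B.: Symmetry results for semilinear elliptic systems in the whole space. J. Differential Equations 163 (2000), 41--56.

\bibitem{cc} Cerami, G.; Clapp, M.: Sign changing solutions of semilinear elliptic problems in exterior domains. Calc. Var. Partial Differential Equations 30 (2007), 353--367.

\bibitem{cps} Cerami, G.; Passaseo, D.; Solimini, S.: Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients. Comm. Pure Appl. Math. 66 (2013), 372--413.

\bibitem{cgnt} Chang, S.-M.; Gustafson, S.; Nakanishi, K.; Tsai, T.-P.: Spectra of linearized operators for NLS solitary waves. SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{cp} Clapp, M.; Pistoia, A.: Pinwheel solutions to Schrödinger systems. arXiv:2301.07000.

\bibitem{cssv} Clapp, M.; Saldaña, A.; Soares, M.; Vicente-Benítez, V. A.: Optimal pinwheel partitions and pinwheel solutions to a nonlinear Schrödinger system. arXiv:2404.04448.

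\bibitem{dww} Dancer, E. N.; Wei, J.; Weth, T.: A priori bounds versus multiple existence of positive solutions for a nonlinear Schrödinger system. Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010), 953--969.

\bibitem{efpv} Esposito, P.; Figueroa, P.; Pistoia, A.; Vaira, G.: Entire solutions to a strongly competitive nonlinear Schrödinger system. arXiv:2602.13753.

\bibitem{gg} Gao, F.; Guo, Y.: Multiple solutions for a nonlinear Schrödinger systems. Commun. Pure Appl. Anal. 19 (2020), 1181--1204.

\bibitem{gnn} Gidas, B.; Ni, W.-M.; Nirenberg, L.: Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$. Mathematical analysis and applications, Part A, 369--402. Academic Press, New York (1981).

\bibitem{gz} Guo, Q.; Zhang, C.: Segregated solutions for nonlinear Schrödinger systems with sublinear coupling terms. arXiv:2511.06671.

\bibitem{hl} Han, Q.; Lin, F.: Elliptic partial differential equations. Second edition. Courant Lecture Notes 1. American Mathematical Society, Providence (2011).

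\bibitem{hlww} He, R.; Liu, X.; Wang, Q.; Wu, Y.: Infinitely many nonradial positive solutions for two-coupled nonlinear Schrödinger equations in $\mathbb R^N$ without symmetry. arXiv:2611.07359.

\bibitem{k} Kwong, M. K.: Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$. Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{lww} Li, T.; Wei, J.; Wu, Y.: Infinitely many nonradial positive solutions for multi-species nonlinear Schrödinger systems in $\mathbb R^N$. arXiv:2210.03330.

\bibitem{lw} Lin, T.-C.; Wei, J.: Solitary and self-similar solutions of two-component system of nonlinear Schrödinger equations. Phys. D 220 (2006), 99--115.

\bibitem{mpw} Musso, M.; Pacard, F.; Wei, J.: Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schrödinger equation. J. Eur. Math. Soc. 14 (2012), 1923--1953.

\bibitem{pw} Peng, S.; Wang, Z.-Q.: Segregated and synchronized vector solutions for nonlinear Schrödinger systems. Arch. Ration. Mech. Anal. 208 (2013), 305--339.

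\bibitem{pv} Pistoia, A.; Vaira, G.: Segregated solutions for nonlinear Schrödinger systems with weak interspecies forces. arXiv:2203.01551.

\bibitem{tvy} Tavares, H.; Verzini, G.; Yu, J.: On the emergence of dead cores in elliptic systems with sublinear competitive interactions. arXiv:2607.25943.

\bibitem{ww} Wei, J.; Weth, T.: Nonradial symmetric bound states for a system of coupled Schrödinger equations. Rend. Lincei Mat. Appl. 18 (2007), 279--293.

\bibitem{wy} Wei, J.; Yan, S.: Infinitely many positive solutions for the nonlinear Schrödinger equations in $\mathbb R^N$. Calc. Var. Partial Differential Equations 37 (2010), 423--439.

\bibitem{w} Willem, M.: Minimax theorems. Birkhäuser, Boston (1996).

\end{thebibliography}
\end{document}
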